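\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bF}{{\mathbf{F}}}

\begin{document}
\title{Orbit equivalence of dendric subshifts and interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dendric subshifts generalize the codings of interval exchanges, and
they obey the same bound $k\leq d/2$ on the number $k$ of ergodic
measures, where $d$ is the number of letters. For all $2\leq k\leq d/2$
we construct minimal dendric subshifts that are not orbit equivalent to
any interval exchange. The same method shows that this bound does not
characterize the dimension groups of dendric subshifts, even among
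those of unimodular $S$-adic subshifts. For $k=1$ the three classes
coincide up to strong orbit equivalence.
\end{abstract}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

Let $X\subset\{1,\ldots,d\}^\ZZ$, $d\geq 2$, be a subshift in which
every letter occurs, and let $L(X)$ be its language. The
\emph{extension graph} $E(w)$ of a word $w\in L(X)$ is the bipartite
graph with a left vertex for each word $aw$, a right vertex for each
word $wb$, and an edge for each word $awb$ in $L(X)$; here $a$ and $b$
are letters. The subshift is \emph{dendric} if all these graphs,
including that of the empty word, are trees \cite{Tree}. The basic
examples are the Arnoux--Rauzy subshifts and the codings of regular
interval exchanges, that is, of those whose discontinuities have
infinite and disjoint orbits. Two minimal subshifts are \emph{orbit
equivalent} if a homeomorphism between them maps orbits onto orbits. We
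consider the problem of whether every minimal dendric subshift is orbit
equivalent to an interval exchange.

By the theorem of T.~Giordano, I.~Putnam and C.~Skau \cite{GPS}, the
dimension group is a complete invariant of strong orbit equivalence,
and its quotient by the infinitesimals is a complete invariant of orbit
equivalence. The dimension groups of interval exchanges were computed
by I.~Putnam \cite{Putnam}. V.~Berth\'e, P.~Cecchi Bernales, F.~Durand,
J.~Leroy, D.~Perrin and S.~Petite \cite{BCDLPP} showed that those of
minimal dendric subshifts have the same form, and deduced that
Arnoux--Rauzy subshifts on three letters are strongly orbit equivalent
to exchanges of three intervals. M.~Damron and J.~Fickenscher \cite{DF}
proved that a minimal dendric subshift has at most $d/2$ ergodic
measures, which is the bound of A.~Katok \cite{Katok} and W.~Veech
\cite{Veech} for interval exchanges. To our knowledge the two classes
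have not been separated, even up to strong orbit equivalence. Our main
result separates them (see Section~\ref{sec-oe} for interval exchange
subshifts):

\begin{theorem}\label{thm1} Let $2\leq k\leq d/2$. There are continuum
many pairwise orbit inequivalent minimal dendric subshifts on $d$
letters, each with exactly $k$ ergodic measures, none of which is orbit
equivalent to an interval exchange subshift. The exchange may have any
number of intervals, may have flips, and need not be regular.
\end{theorem}

Minimal dendric subshifts belong in turn to the class of primitive
unimodular proper $S$-adic subshifts, which we call \emph{unimodular}
for short (see Section~\ref{sec-shift}). The problem of deciding which
strong orbit equivalence classes contain a dendric subshift is raised
in \cite{BCDLPP}. That paper gives a unimodular subshift whose class
contains none, because it has more than $d/2$ ergodic measures. We show
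that the number of measures is not the only obstruction:

\begin{theorem}\label{thm2} Let $2\leq k\leq d/2$. There are continuum
many pairwise orbit inequivalent unimodular subshifts on $d$ letters,
each with exactly $k$ ergodic measures, none of which is orbit
equivalent to a minimal dendric subshift on any alphabet.
\end{theorem}

Both theorems fail for $k=1$. In Section~\ref{sec-ue} we check that a
uniquely ergodic unimodular subshift is strongly orbit equivalent to a
regular interval exchange. Together with \cite{DF}, this shows that
Theorem~\ref{thm1} covers every pair $(d,k)$ for which an example can
exist. The smallest alphabet has four letters.

The proofs compare the letter frequencies of different invariant
measures. Suppose that one frequency vector is very close to a given
rational point. For an interval exchange of given type, all the others
are then close to a single hyperplane determined by that point. For a
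dendric subshift they are close to one of finitely many hyperplanes,
and more than one hyperplane does occur. For a unimodular subshift
there is no such restriction.

Several ingredients are borrowed. Producing several ergodic measures by
alternating high powers of unipotent matrices goes back to M.~Keane
\cite{Keane} and, for dimension groups, to E.~Effros and C.-L.~Shen
\cite{ES}. The graph moves of Section~\ref{sec-shift} are the splittings
of train tracks \cite{PH}, used without a surface. The corresponding
evolution of Rauzy graphs appears in \cite{AR,DF}, and the words by
which a subshift leaves a periodic pattern, used in
Lemma~\ref{lem-finite}, are also central in \cite{DF}.

\begin{remark} The bound of Katok and Veech comes from an alternating
form that vanishes on the space of invariant measures. This gives no
direct obstruction to orbit equivalence: the number of intervals is
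arbitrary, and the form may vanish on the whole rational span of the
frequency vectors. Our argument does not use the form. It also does not
give a complete description of the dimension groups in any of the three
classes.
\end{remark}

\section{Nested cones}\label{sec-cone}

Fix $2\leq k\leq d/2$ and put $r=d-k$, so that $r\geq k$. Let
$\Delta\subset\RR^d$ be the simplex of probability vectors. We use the
$\ell^1$ norm, and write $\hat x=x/\|x\|$. A \emph{frame} is an ordered
basis
\[ \sigma=(p_1,\ldots,p_k;\ x_1,\ldots,x_r) \]
of $\ZZ^d$ consisting of nonnegative vectors. It spans a cone
$C(\sigma)$ and determines a point
\[ \hat p(\sigma)=(\hat p_1,\ldots,\hat p_k)\in\Delta^k. \]

A \emph{free move} replaces $\sigma$ by any frame contained in
$C(\sigma)$. The \emph{dendric moves} are the following free moves. The
right hand sides refer to the old frame, and vectors not listed are
unchanged.
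\[
\begin{array}{lll}
T_i, & i\leq k: & x_i'=x_i+p_i;\\[2pt]
U_i, & i\leq k: & p_i'=p_i+x_i,\quad x_l'=x_l+x_i\ \ (l\neq i);\\[2pt]
U_i, & k<i\leq r: & x_l'=x_l+x_i\ \ (l\neq i);\\[2pt]
V: & & p_1'=x_1,\quad x_1'=p_1+x_1,\quad x_l'=x_l+p_1+x_1\ \ (l\neq 1).
\end{array}
\]
Sequences of moves are read from left to right.

A \emph{chain} is an infinite sequence of frames that starts with the
standard basis, each frame being obtained from the previous one by a
move. It \emph{converges} to $(f_1,\ldots,f_k)\in\Delta^k$ if the
following two conditions hold:
\begin{enumerate}
\item the interior of each of its cones contains a later frame;
\item the $f_i$ are linearly independent, and the cone that they span
is the intersection of the cones of the chain.
\end{enumerate}

In the next three lemmas $\sigma$ is a frame and $O\subset\Delta^k$ is
an open neighbourhood of $\hat p(\sigma)$.

\begin{lemma}\label{lem-mix} For every $\epsilon>0$, dendric moves lead
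from $\sigma$ to a frame $\sigma'$ in the interior of $C(\sigma)$ such
that $\hat p(\sigma')\in O$ and $\|\hat x_l'-\hat p_k'\|<\epsilon$ for
all $l$.
\end{lemma}

{\bf Proof.} For $i\leq k$ and $N\geq 1$ consider the block of moves
\[ T_i^N\,U_{k+1}\cdots U_r\,U_i. \]
It fixes $p_j$ for $j\neq i$, and it turns $p_i$ and every $x_l$ into
$Np_i$ plus a vector independent of $N$. Run through the blocks
$i=1,\ldots,k$ twice, choosing each time $N$ large with respect to the
current frame. This gives the two approximation statements.

After the $i$-th block, every new $x_l$ has positive coefficients at
$p_i$, $x_i$ and $x_{k+1},\ldots,x_r$. Hence after the first pass all
the $x_l$ lie in the interior of $C(\sigma)$. The second pass adds one
of them to each $p_i$. \qed

The move $V$ is needed only in the following lemma.

\begin{lemma}\label{lem-span} There is a finite family of frames
$\sigma'$, obtained from $\sigma$ by dendric moves and satisfying
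$\hat p(\sigma')\in O$, such that all of them have the same vector
$p_1'$, and their vectors $p_1',\ldots,p_k'$ together span $\RR^d$.
\end{lemma}

{\bf Proof.} Let $\tau$ be any frame with $\hat p(\tau)\in O$, and let
$H(\tau)$ be the hyperplane spanned by all its vectors except $x_1$.
Apply to $\tau$ one of the sequences
\[ T_i^NU_i\quad(2\leq i\leq k),\qquad T_2^NU_lU_2\quad(k<l\leq r). \]
The first replaces $p_i$ by $(N+1)p_i+x_i$. The second replaces $p_2$
by $(N+1)p_2+x_2+x_l$. The other $p_j$, and in particular $p_1$, do not
change. For large $N$ these frames, together with $\tau$, have $\hat p$
in $O$, and their vectors $p_j'$ span $H(\tau)$.

It remains to reach two frames $\tau,\tau'$ with $\hat p$ in $O$, with
the same first vector, and with $H(\tau)\neq H(\tau')$. First apply
$T_1^N$ to $\sigma$, and denote the resulting vectors $p_1,x_1,x_2$ by
$p,x,y$. The sequences $U_1T_1U_1$ and $VVU_1$ act on this triple as
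follows:
\[
\begin{array}{c|ccc}
 & p_1 & x_1 & x_2\\ \hline
U_1 & p+x & x & y+x\\
U_1T_1 & p+x & p+2x & y+x\\
U_1T_1U_1 & 2p+3x & p+2x & y+p+3x\\ \hline
V & x & p+x & y+p+x\\
VV & p+x & p+2x & y+2p+3x\\
VVU_1 & 2p+3x & p+2x & y+3p+5x
\end{array}
\]
Let $\tau$ and $\tau'$ be the two final frames. They have the same
vectors $p_1,\ldots,p_k$, and $\hat p(\tau)\in O$ for large $N$. Their
vectors $x_2$ differ by $2(p+x)$. In terms of $\tau$ this is
$2(p_1-x_1)$, which does not lie in $H(\tau)$. \qed

With free moves one can avoid any finite number of hyperplanes.

\begin{lemma}\label{lem-free} Let $\Psi$ be a finite set of nonzero
linear forms on $\RR^d$. A free move leads from $\sigma$ to a frame
$\sigma'$ such that $\hat p(\sigma')\in O$, $p_1'=p_1$, and
$\psi(p_2')\neq 0$ for all $\psi\in\Psi$.
\end{lemma}

{\bf Proof.} Let $y$ run over the vectors of $\sigma$ other than $p_2$
and $x_1$. Keep these vectors, and put
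\[ x_1'=p_2,\qquad p_2'=Np_2+x_1+\sum c_y\,y. \]
If $\psi(p_2)=0$, then $\psi(p_2')$ is a nonzero affine function of the
$c_y$. Choose integers $c_y\geq 0$ at which none of these functions
vanishes, and then take $N$ large. \qed

Now fix one of the two kinds of moves. Call a set $Z\subset\Delta^k$
\emph{avoidable} if, for every frame $\sigma$ and every open
neighbourhood $O$ of $\hat p(\sigma)$, finitely many moves lead to a
frame $\sigma'$ with $\hat p(\sigma')\in O\setminus\overline Z$.

\begin{lemma}\label{lem-diag} Given avoidable sets $Z_1,Z_2,\ldots$,
there are continuum many points outside $\bigcup Z_n$ that are limits of
convergent chains.
\end{lemma}

{\bf Proof.} We build a binary tree of pairs $(\sigma,O)$ with
$\hat p(\sigma)\in O$. The root is the standard basis, with a
neighbourhood consisting of linearly independent tuples.

Given a pair $(\sigma,O)$ at stage $n\geq 1$, first move so that
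$\hat p$ lies in $O\setminus\overline Z_n$. Then apply
Lemma~\ref{lem-mix} twice in succession, with this open set and with
$\epsilon=1/n$. The two frames obtained have different points $\hat p$,
since the second lies in the interior of the cone of the first. Give
them neighbourhoods of diameter less than $1/n$, with disjoint closures
contained in $O\setminus\overline Z_n$. These are the two successors of
$(\sigma,O)$.

Each branch of the tree gives a chain satisfying (1). Its
neighbourhoods meet in a single point $(f_1,\ldots,f_k)$, which lies in
no $Z_n$ and determines the branch. Each $f_i$ is a limit of the
vectors $\hat p_i$, so it lies in all cones of the chain. The
normalized vectors of the frames produced at stage $n$ are within $2/n$
of $\{f_1,\ldots,f_k\}$, and (2) follows. \qed

\section{From cones to subshifts}\label{sec-shift}

In this section we realize the limit of a convergent chain by a
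subshift. Invariant measures are always probability measures. The
\emph{frequency vector} of an invariant measure $\nu$ is
$(\nu[1],\ldots,\nu[d])$, where $[w]$ denotes the cylinder of $w$. The
frequency vectors of $X$ form a convex set $\Delta(X)\subset\Delta$.

A subshift is \emph{unimodular} if its language consists of the factors
of the words $s_1\cdots s_n(a)$, for a sequence of substitutions $s_n$
of $\{1,\ldots,d\}$ with the following properties. The incidence
matrices have determinant $\pm1$. For each $n$ some composition
$s_n\cdots s_m$ has a positive matrix. For each $n$ the words $s_n(a)$
have a common first letter and a common last letter. Such a subshift is
infinite and minimal. We use the following results.

\begin{theorem}[\cite{BCDLPP}]\label{thm-cited} Minimal dendric
subshifts are unimodular. On a unimodular subshift $X$, every continuous
integer valued function is cohomologous to an integer combination of
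the indicator functions of $[1],\ldots,[d]$. In particular, an invariant
measure is determined by its frequency vector. The dimension group of
$X$ is $\ZZ^d$, with order unit $(1,\ldots,1)$ and positive cone
\[ \{y:\ \langle y,f\rangle>0 \text{ for all } f\in\Delta(X)\}\cup\{0\}. \]
\end{theorem}

\begin{lemma}\label{lem-uni} If a chain of free moves converges to
$(f_1,\ldots,f_k)$, then there is a unimodular subshift $X$ such that
$\Delta(X)$ is the convex hull of the $f_i$.
\end{lemma}

{\bf Proof.} By (1) we may pass to a subsequence of the chain whose
transition matrices have all entries at least $2$. Choose substitutions
$s_n$ with these matrices, such that every $s_n(a)$ begins and ends with
the letter $1$. Let $X$ be the subshift that they define.

The letter counts of the words $s_1\cdots s_n(a)$ form the $n$-th
frame. Every point of $X$ is a concatenation of these words, so
$\Delta(X)$ lies in every cone. Conversely, pass to a subsequence along
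which the $d$ normalized frame vectors converge. Each limit is the
frequency vector of a limit of empirical measures of words in $L(X)$,
so it lies in $\Delta(X)$. These $d$ limits span the intersection of
the cones. \qed

For dendric subshifts we need the measures of cylinders in a more
explicit form than Theorem~\ref{thm-cited} provides.

\begin{lemma}\label{lem-forms} Let $X$ be dendric. There are unique
linear forms $\ell_w$ on $\RR^d$, $w\in L(X)$, such that the forms of the
letters are the coordinates and
\[ \ell_w=\sum_a\ell_{aw}=\sum_b\ell_{wb}. \qquad(*) \]
The form $\ell_w$ has integer coefficients, and it depends only on $w$
and on the words of $L(X)$ of length at most $|w|$. A vector
$f\in\Delta$ lies in $\Delta(X)$ if and only if $\ell_w(f)\geq0$ for all
$w$, and then the corresponding measure is given by $\nu[w]=\ell_w(f)$.
\end{lemma}

{\bf Proof.} Give the vertices of a bipartite tree weights whose sums
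over the left and right vertices agree. There is then a unique weighting
of the edges that adds up to the given weight at each vertex. The weight
of an edge is a signed sum of the weights of the vertices in either one
of the two subtrees that it separates. Apply this to the trees $E(w)$,
by induction on $|w|$. The last assertion follows from the same
uniqueness and from Kolmogorov's extension theorem. \qed

A \emph{track} is a finite connected directed graph in which each vertex
is either a \emph{merge}, with two inputs and one output, or a
\emph{fork}, with one input and two outputs. Inputs and outputs are
half-edges. An edge is \emph{large} if it goes from a merge to a fork.
Distinct large edges are disjoint.

Let $e$ be a large edge from $M$ to $F$. Let $a,a'$ be the inputs of $M$
and $b,b'$ the outputs of $F$. To \emph{split} $e$ along $(a,b)$, delete
$e$, make $a$ the input of $F$, make $b$ the output of $M$, and add an
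edge from $F$ to $M$:
\[ \xrightarrow{\ a\ } M \xrightarrow{\ e\ } F\xrightarrow{\ b\ }
\qquad\text{becomes}\qquad
\xrightarrow{\ a\ } F \longrightarrow M\xrightarrow{\ b\ }. \]
The half-edges $a'$ and $b'$ stay at $M$ and $F$. Of the four passages
through $e$, the one from $a'$ to $b'$ is lost and the other three
survive. All other large edges remain large, and splits of different
large edges commute.

A \emph{circulation} is a real weighting of the edges with equal inflow
and outflow at each vertex. We identify the circulations before and
after a split by keeping the weights of all edges other than $e$. A
circulation that is nonnegative, or positive, after the split is also
so before it.

A \emph{marking} is a finite set of interior points of edges such that
cutting the track at these points leaves a union of trees, called the
\emph{pieces}. Let $\Gamma_0$ be a track with a marking that has $d$
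marks and only one piece. The weights at the marks identify its
circulations with $\RR^d$. For any track $\Gamma$ obtained from
$\Gamma_0$ by splits, let $C(\Gamma)\subset\RR^d$ be the cone of
nonnegative circulations. An infinite sequence of splits
$\Gamma_0,\Gamma_1,\ldots$ is \emph{complete} if every large edge of
every $\Gamma_j$ is eventually split.

\begin{lemma}\label{lem-track} For every complete sequence there is a
dendric subshift $X$ on $d$ letters with
\[ \Delta(X)=\Delta\cap\bigcap_j C(\Gamma_j). \]
If every vector in this set is positive on all edges of all $\Gamma_j$,
then $X$ is minimal.
\end{lemma}

{\bf Proof.} A large edge of $\Gamma_0$ is untouched until the step that
splits it, so this step commutes with all earlier ones and can be
performed first. Doing so changes only finitely many of the tracks, and
the remaining sequence is again complete. Thus at any moment we may
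split any large edge of the current track, in the way prescribed by the
sequence. We do this in rounds, changing the marking at the end of each
round.

At the start of round $n\geq1$, the pieces are labelled by distinct
words of length $n-1$ and the marks by distinct words of length $n$. The
marks at which one enters the piece $w$ have labels of the form $aw$,
and those at which one leaves it have labels of the form $wb$. For $n=1$
we label the $d$ marks by the letters.

During the round, split unmarked large edges as long as there are any.
Each piece remains a tree with the same entries and exits. Every split
lowers the number of directed paths from an entry to an exit of its
piece, so the process stops. Call the resulting track $\Gamma^{(n)}$.

Along a directed path through a piece, all forks now come before all
merges. The path therefore contains exactly one segment that starts at
an entry or a fork and ends at a merge or an exit. This segment
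determines the path. Put a new mark on it, labelled $awb$ if the path
goes from $aw$ to $wb$. The new marks cut the piece $w$ into outward
trees, one rooted at each entry, and inward trees, one rooted at each
exit. Since the piece is a tree, the words $awb$ are the edges of a tree
on its entries and exits.

Now erase the old marks. Each new piece is the union of the inward and
the outward tree at an old mark, and it takes the label of that mark.
This ends the round. The labels of all rounds form a language that is
closed under taking factors, in which every word extends on both sides
and every extension graph is a tree. Let $X$ be its subshift.

The weights of a circulation at the marks satisfy $(*)$, so the weight
of $f\in\RR^d$ at the mark $w$ is $\ell_w(f)$. The weight of any edge of
$\Gamma^{(n)}$ is a sum of weights at new marks. By
Lemma~\ref{lem-forms},
\[ \Delta(X)=\Delta\cap\bigcap_n C(\Gamma^{(n)}). \]

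By construction, each $\Gamma^{(n)}$ splits to $\Gamma_j$ for all large
$j$. We claim that, conversely, every step of the original sequence is
performed in some round. Otherwise consider the first step that is not.
From some moment on it heads the remaining sequence, so its edge is
large from then on. But a marked large edge loses one mark in each
round, because new marks are put on it only between consecutive old
ones. Hence it becomes unmarked and is split, a contradiction. Once the
first $j$ steps have been performed they can be commuted back to the
front, so $\Gamma_j$ splits to $\Gamma^{(n)}$ for all large $n$. The two
intersections of cones are therefore equal.

Under the positivity assumption, every invariant measure is positive on
every cylinder of $X$. A nonempty closed invariant subset carries an
invariant measure, so it is all of $X$. \qed

\begin{lemma}\label{lem-dendric} If a chain of dendric moves converges
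to $(f_1,\ldots,f_k)$, then there is a minimal dendric subshift $X$ on
$d$ letters such that $\Delta(X)$ is the convex hull of the $f_i$.
\end{lemma}

{\bf Proof.} A \emph{junction} $\bM\to\bF$ in a track consists of an
inward tree of merges $\bM$, an outward tree of forks $\bF$, and a large
edge joining their roots. Let $a$ be an input of $\bM$ and $b$ an output
of $\bF$. To \emph{twist} the junction along $(a,b)$, split repeatedly
along the path from $a$ to $b$, until every merge on it has passed every
fork on it. As a result $a$ enters the root of $\bF$, and $b$ leaves the
root of $\bM$. A new edge goes from the former place of $b$ in $\bF$ to
the former place of $a$ in $\bM$. The other inputs and outputs stay
where they were.

A \emph{standard track} consists of a junction $\bM\to\bF$ with $r$
inputs and $r$ outputs, and of $r$ \emph{petals}, the $l$-th going from
output $l$ to input $l$. The large edge of the junction is the
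\emph{trunk}. For $l>k$ the petal is a single edge. For $i\leq k$ it has
the form
\[ \bF\longrightarrow M_i\longrightarrow F_i\longrightarrow\bM, \]
with a merge $M_i$ and a fork $F_i$, and there is an additional
\emph{return edge} from $F_i$ to $M_i$. The large edges are the trunk
and the edges $M_i\to F_i$.

Let $x_l$ be the cycle through the trunk and petal $l$, and let $p_i$ be
the cycle $M_i\to F_i\to M_i$. These $d$ cycles form a basis of the
circulations and span the cone of nonnegative ones. Every edge lies on
one of them. Let $\Gamma_0$ be a standard track, marked on each return
edge and on the first edge of each petal. Its cycles $p_i,x_l$ then form
the standard basis of $\ZZ^d$. We realize each dendric move by splits
that lead from a standard track to a standard track.

For $T_i$, split $M_i\to F_i$ along the two ends of the return edge. The
old return edge becomes part of the petal, and the new edge is the new
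return edge. This adds $p_i$ to $x_i$.

For $U_i$ with $i>k$, twist the junction along the two ends of petal
$i$. This petal becomes the trunk, and the new edge is the new petal
$i$. This adds $x_i$ to every other $x_l$.

Now let $i\leq k$. Twist the junction along the two ends of petal $i$,
and call the new edge $\gamma$. The cycle $x_i$ becomes
\[ \bM\longrightarrow M_i\longrightarrow F_i\longrightarrow\bF
\xrightarrow{\ \gamma\ }\bM. \]
Split $M_i\to F_i$ along this cycle, to get
\[ \bM\longrightarrow F_i\rightrightarrows M_i\longrightarrow\bF
\xrightarrow{\ \gamma\ }\bM. \]
The two parallel edges are the old return edge $\alpha$ and the new edge
$\beta$. The cycle through $\gamma$ and $\beta$ has class $x_i$, and the
cycle through $\gamma$ and $\alpha$ has class $x_i+p_i$. Replacing
$\gamma$ by a petal $l\neq i$ adds $x_l$ to either class.

Choose $\eta\in\{\alpha,\beta\}$ and let $\eta'$ be the other edge.
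Twist the junction $\bM\to F_i$ along $(\gamma,\eta)$, and twist the
junction $M_i\to\bF$ along $(\eta,\gamma)$. We obtain
\[ \bM\xrightarrow{\ \eta\ }\bF\longrightarrow M_i
\xrightarrow{\ \gamma\ }F_i\longrightarrow\bM, \]
with $\eta'$ still going from $F_i$ to $M_i$. This is a standard track.
Its cycle $p_i'$ is the former cycle through $\gamma$ and $\eta'$. Its
cycle $x_i'$ is the former cycle through $\gamma$ and $\eta$, and
$x_l'=x_l+x_i'$ for $l\neq i$. The choice $\eta=\beta$ gives the move
$U_i$. For $i=1$, the choice $\eta=\alpha$ gives the move $V$.

The chain thus defines a sequence of splits. By (1), each $p_i$ changes
infinitely often. A move that changes $p_i$ splits both the trunk and
the edge $M_i\to F_i$, so the sequence is complete. Again by (1), a
nonzero vector in all cones of the chain lies in the interior of each of
them. It is therefore positive on all edges of the standard tracks, and
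hence of all the tracks. The result follows from Lemma~\ref{lem-track}.
\qed

\section{Orbit equivalence}\label{sec-oe}

We now prove the two restrictions on frequency vectors described in the
introduction, and deduce the theorems.

A \emph{type} $\pi$ on $m$ letters is a permutation of $\{1,\ldots,m\}$
together with a sign for each letter. Given a probability vector
$\lambda\in\RR^m$, cut $[0,1]$ into consecutive open intervals $I_j$ of
lengths $\lambda_j$, some of which may be empty. The \emph{interval
exchange} $R_\lambda$ rearranges these intervals isometrically according
to the permutation, and flips those with negative sign. On $I_j$ it is
given by
\[ z\mapsto\pm z+t_j(\lambda), \]
where $t_j$ is an integer linear form that depends only on $\pi$ and
$j$. The finite itineraries of points form the language of a subshift
$Y(\pi,\lambda)$. We call it an \emph{interval exchange subshift} of
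type $\pi$ if $\lambda$ is positive and the subshift is infinite and
minimal.

The next fact is classical; compare \cite{Veech}.

\begin{lemma}\label{lem-change} If $Y=Y(\pi,\lambda)$ is an interval
exchange subshift and $\lambda'\in\Delta(Y)$, then $Y=Y(\pi,\lambda')$.
\end{lemma}

{\bf Proof.} Let $\nu$ be an invariant measure with frequency vector
$\lambda'$, and let $I_w$ be the interval of points with itinerary $w$.
The lengths of the $I_w$ also define an invariant measure on $Y$. Since
$Y$ has no periodic points, both these lengths and the numbers $\nu[w]$
tend uniformly to $0$ as $|w|\to\infty$.

Send $y\in Y$ to the common point of the closures of the intervals
$I_{y_0\cdots y_n}$. The image of $\nu$ under this map has no atoms,
gives $I_w$ the mass $\nu[w]>0$, and is invariant under $R_\lambda$. Its
distribution function is a homeomorphism of $[0,1]$ that conjugates
$R_\lambda$ to $R_{\lambda'}$ and respects the two partitions. \qed

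\begin{lemma}\label{lem-one} Let $\pi$ be a type on $m$ letters and
$q\in\RR^m$ a rational probability vector. There is a linear form
$\varphi$ on $\RR^m$ with the following property. For every $\epsilon>0$
there is $\delta>0$ such that, if $Y$ is an interval exchange subshift
of type $\pi$ and $\lambda,\lambda'\in\Delta(Y)$ with
$\|\lambda-q\|<\delta$, then
\[ 0<|\varphi(\lambda')|<\epsilon. \]
\end{lemma}

{\bf Proof.} Let $D$ be a common denominator of the coordinates of $q$.
The map $R_q$ permutes the intervals $(j/D,(j+1)/D)$ isometrically.
Hence the point $z=1/(2D)$ is periodic, and its orbit misses all
endpoints. Let $u$ be its itinerary over two periods. This word contains
an even number of flipped letters. For any $\lambda$, the composition of
the branches of $R_\lambda$ along $u$ is therefore a translation by
$\varphi(\lambda)$, where $\varphi$ is a linear form.

Fix $N>1/\epsilon$. If $\lambda$ is close enough to $q$, then the
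itinerary of $z$ under $R_\lambda$ begins with $u^N$. By
Lemma~\ref{lem-change} we have $Y(\pi,\lambda)=Y=Y(\pi,\lambda')$, so
some point $z'$ has itinerary $u^N$ under $R_{\lambda'}$. Both $z'$ and
$z'+N\varphi(\lambda')$ lie in $[0,1]$, which gives
$|\varphi(\lambda')|\leq 1/N$. If $\varphi(\lambda')$ were zero, then
$z'$ would be periodic and $Y$ would contain a periodic point. \qed

{\bf Proof of Theorem~\ref{thm1}.} For a type $\pi$ on $m$ letters and
an integer $m\times d$ matrix $B$, let $Z(\pi,B)\subset\Delta^k$ be the
set of all $(f_1,\ldots,f_k)$ such that
\[ Bf_1,\ldots,Bf_k\in\Delta(Y) \]
for some interval exchange subshift $Y$ of type $\pi$. We claim that
$Z=Z(\pi,B)$ is avoidable for dendric moves.

Given $\sigma$ and $O$, take the family of frames $\sigma'$ from
Lemma~\ref{lem-span}, and suppose that $\hat p(\sigma')\in\overline Z$
for all of them. Then $q=B\hat p_1'$ is a rational probability vector,
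and it is the same for the whole family. Let $\varphi$ be the form that
Lemma~\ref{lem-one} gives for $\pi$ and $q$. For each $\sigma'$ choose
points $f^{(n)}\in Z$ tending to $\hat p(\sigma')$. Since
$Bf_1^{(n)}\to q$, the numbers $\varphi(Bf_i^{(n)})$ are nonzero for
large $n$ and tend to $0$, for every $i$. Thus $\varphi\circ B$ is a
nonzero form that vanishes on $p_1',\ldots,p_k'$ for every $\sigma'$ in
the family. These vectors span $\RR^d$, and this contradiction proves
the claim.

There are countably many pairs $(\pi,B)$. By Lemma~\ref{lem-diag},
continuum many limits $(f_1,\ldots,f_k)$ of chains of dendric moves lie
in none of the sets $Z(\pi,B)$. For each of them
Lemma~\ref{lem-dendric} gives a minimal dendric subshift $X$. It has
exactly $k$ ergodic measures $\mu_1,\ldots,\mu_k$, with frequency
vectors $f_1,\ldots,f_k$.

Suppose that $h:X\to Y$ is an orbit equivalence onto a subshift on $m$
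letters. It takes invariant measures to invariant measures \cite{GPS}.
Apply Theorem~\ref{thm-cited} to the indicator functions of the clopen
sets $h^{-1}[j]$. We get an integer matrix $B$, independent of $i$, such
that $h_*\mu_i$ has frequency vector $Bf_i$. If $Y$ were an interval
exchange subshift of type $\pi$, the point $(f_1,\ldots,f_k)$ would lie
in $Z(\pi,B)$, which we have excluded.

Finally, if two of our subshifts are orbit equivalent, then the same
argument shows that one limit is obtained from the other by an integer
matrix and a permutation. Each orbit equivalence class therefore
accounts for only countably many limits, and there are continuum many
classes. \qed

For dendric subshifts, the single form of Lemma~\ref{lem-one} is
replaced by a finite set.

\begin{lemma}\label{lem-finite} Let $q\in\RR^m$, $m\geq 2$, be a
rational probability vector. There is a finite set $\Phi$ of linear
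forms on $\RR^m$ with the following property. For every $\epsilon>0$
there is $\delta>0$ such that, if $Y$ is a minimal dendric subshift on
$m$ letters and $\lambda,\lambda'\in\Delta(Y)$ with
$\|\lambda-q\|<\delta$, then
\[ 0<\varphi(\lambda')<\epsilon\qquad\text{for some }\varphi\in\Phi. \]
\end{lemma}

{\bf Proof.} By Lemma~\ref{lem-forms}, as $Y$ varies, only finitely many
forms $\ell_w$ occur for words of bounded length. Let $D$ be a common
denominator of the coordinates of $q$. Let $\Phi$ consist of the forms
\[ \sum_{w\in L(Y),\ |w|=D+1}c_w\ell_w,\qquad c_w\in\ZZ,\quad |c_w|\leq2, \]
for all $Y$. This set is finite. Fix an integer $N>2D+1/\epsilon$.
Choose $\delta$ so small that each of the finitely many forms $\ell_w$
with $|w|\leq N$ that is negative at $q$ is negative on the
$\delta$-neighbourhood of $q$. For $Y$ as in the statement we then have
$\ell_w(q)\geq0$ for all $w\in L(Y)$ of length at most $N$.

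We first find a long periodic word in $L(Y)$. Let $P$ be the set of
words $w\in L(Y)$ with $|w|\leq N$ and $\ell_w(q)>0$. By $(*)$, the set
$P$ is closed under taking factors, and its words of length less than
$N$ extend on both sides within $P$. For each length, the numbers
$\ell_w(q)$ lie in $\frac1D\ZZ$ and add up to $1$. So the number of
words of length $n$ in $P$ is nondecreasing and at most $D$, and for
some $n<D$ it is the same for $n$ and $n+1$. Every word of length $n$ in
$P$ then has a unique left and a unique right extension in $P$. It
follows that a word of length $N$ in $P$ is a factor of a periodic
sequence $z$ of period at most $D$. Hence $L(Y)$ contains all factors of
$z$ of length at most $N-D$.

Let $D\leq n<N-D$. A factor $w$ of $z$ of length $n$ has a unique
extension $a_0wb_0$ in $z$. Call the vertices of $E(w)$ other than
$a_0w$ and $wb_0$, for all such $w$, the left and right \emph{doors of
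level $n$}. Each door is a word of length $n+1$ and has its form from
Lemma~\ref{lem-forms}.

If $n+1<N-D$, then $a_0wb_0$ is an edge of $E(w)$. The doors of level
$n+1$ are the edges $awb_0$ and $a_0wb$ adjacent to it. Each of these
edges cuts off a subtree of $E(w)$ whose vertices are doors of level
$n$, and different edges cut off disjoint subtrees. By the proof of
Lemma~\ref{lem-forms}, the form of the edge is a signed sum of the forms
of the vertices of its subtree. By induction, the forms of the doors of
any one level are signed sums over pairwise disjoint sets of doors of
level $D$. A word occurs at most twice as a door of level $D$, once on
the left and once on the right. So the form of every door lies in
$\Phi$.

Now let $\nu'$ be the measure with frequency vector $\lambda'$, and let
$\theta_n$ be the sum of $\nu'[w]$ over the factors $w$ of $z$ of length
$n$. Then $\theta_n-\theta_{n+1}$ is the total measure of the right
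doors of level $n$. For one of the $N-2D$ levels it is at most
$1/(N-2D)<\epsilon$. This level has at least one right door, since
otherwise $Y$ would contain $z$. The measure of that door is positive by
minimality, and its form is the required $\varphi$. \qed

{\bf Proof of Theorem~\ref{thm2}.} For an integer $m\times d$ matrix
$B$, let $Z=Z(B)$ be the set of all $(f_1,\ldots,f_k)\in\Delta^k$ such
that $Bf_1,\ldots,Bf_k\in\Delta(Y)$ for some minimal dendric subshift
$Y$ on $m$ letters. We check that $Z$ is avoidable for free moves.

Given $\sigma$ and $O$, we may assume that
$\hat p(\sigma)\in\overline Z$. Then $q=B\hat p_1$ is a rational
probability vector. Let $\Phi$ be given by Lemma~\ref{lem-finite}, and
let $\Psi$ consist of those forms $\varphi\circ B$, $\varphi\in\Phi$,
that are nonzero. Take $\sigma'$ as in Lemma~\ref{lem-free}. Suppose
that points $f^{(n)}\in Z$ tend to $\hat p(\sigma')$. Then
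$Bf_1^{(n)}\to q$. Along a subsequence, a single $\varphi\in\Phi$
satisfies
\[ 0<\varphi(Bf_2^{(n)})\longrightarrow 0. \]
Hence $\varphi\circ B$ belongs to $\Psi$ and vanishes at $p_2'$, contrary
to the choice of $\sigma'$. So $\hat p(\sigma')\notin\overline Z$.

The last three paragraphs of the proof of Theorem~\ref{thm1} now apply,
with free moves, the sets $Z(B)$, and Lemma~\ref{lem-uni} in place of
Lemma~\ref{lem-dendric}. \qed

\subsection{The case of one ergodic measure.}\label{sec-ue}
A uniquely ergodic minimal Cantor system is orbit equivalent to an
odometer or a Denjoy system \cite{GPS}. In the same spirit, we show that
a uniquely ergodic unimodular subshift $X$ on $d$ letters is strongly
orbit equivalent to a regular exchange of $d$ intervals obtained by
cutting a rotation. For the dimension groups of Denjoy systems see
\cite{PSS}.

Let $f$ be the frequency vector of $X$, and put $u=(1,\ldots,1)$ and
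$\rho(y)=\langle y,f\rangle$. The group $\rho(\ZZ^d)$ contains the
measures of all cylinders, hence arbitrarily small positive numbers. So
the finitely generated group $\rho(\ZZ^d)/\ZZ$ is infinite, and it maps
onto $\ZZ$. Let
\[ \chi:\ZZ^d\longrightarrow\rho(\ZZ^d)/\ZZ\longrightarrow\ZZ \]
be the composition. It induces a primitive linear form on
$\ZZ^d/\ZZ u$. Since $GL_{d-1}(\ZZ)$ is transitive on primitive forms,
there is a basis $u,e_1,\ldots,e_{d-1}$ of $\ZZ^d$ with $\chi(e_j)=j$.
Adding multiples of $u$, we may assume that $\xi_j=\rho(e_j)$ lies in
$(0,1)$.

The number $\xi_{d-1}$ is irrational, because $\chi(e_{d-1})\neq0$. The
points $\xi_1,\ldots,\xi_{d-1}$ lie in different orbits of the rotation
$z\mapsto z-\xi_{d-1}$ of $\RR/\ZZ$, because $1,\ldots,d-1$ are distinct
modulo $d-1$. Cutting $[0,1]$ at these points turns the rotation into a
regular exchange of $d$ intervals. Its subshift $Y$ is minimal and
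dendric \cite{DP}. It is uniquely ergodic, since it is an extension of
the rotation that is one-to-one outside countably many infinite orbits.

List $0,e_1,\ldots,e_{d-1},u$ in increasing order of $\rho$. The
successive differences form a basis of $\ZZ^d$ with sum $u$, and $\rho$
takes them to the lengths of the $d$ intervals. By
Theorem~\ref{thm-cited}, the dimension groups of $X$ and $Y$ are
isomorphic as ordered groups with unit. Hence $X$ and $Y$ are strongly
orbit equivalent \cite{GPS}.

\end{document}
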